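\documentclass[12pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quess}[thm]{Questions}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\oo}{\mathcal O}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ad}{\mathbb A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\spn}{spn}
\DeclareMathOperator{\Pic}{Pic}

\title{Integral Springer's Theorem in all ranks and in unbounded degree}
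\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Daans, Kala, Kr\'asensk\'y and Yatsyna proved that a positive definite quadratic lattice of rank at least $5$ violates the integral version of Springer's Theorem for only finitely many elements, and over only finitely many minimal totally real extensions of each odd degree. We determine, in every rank, exactly which lattices have these finiteness properties. We then prove a local-global principle for representations over totally real extensions of unbounded odd degree, with a threshold of optimal order, and find the true order of growth of the number of minimal extensions. This answers both questions left open in their paper.
\end{abstract}
\maketitle

\section{Introduction}
Springer \cite{Sp} showed that if a quadratic form over a field $K$ represents an element of $K$ over an extension of odd degree, then it already does so over $K$. Now let $K$ be a number field and $(\Lambda,Q)$ a quadratic $\oo_K$-lattice, and write $Q(\oo_L)$ for the set of values of $Q$ on $\Lambda\otimes\oo_L$. As in \cite{DKKY}, the \emph{integral Springer's Theorem for representations} (ISTR) is the assertion that $Q(\oo_L)\cap\oo_K=Q(\oo_K)$ when $[L:K]$ is odd. Xu \cite{Xu} and He \cite{He} proved it for indefinite lattices of rank at least $3$; see \cite{HLX} for Dedekind domains.

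For positive definite lattices it is false. We say that $a\in\oo_K$ \emph{fails over $L$} if $a\in Q(\oo_L)\setminus Q(\oo_K)$, and that $L$ is \emph{minimal for $a$} if in addition $a$ fails over no smaller extension of $K$. Elements are always counted up to squares of units. Daans, Kala, Kr\'asensk\'y and Yatsyna gave the first failures over totally real fields, and limited them as follows.

\begin{thm*}[\cite{DKKY}]
For a positive definite lattice of rank at least $5$, only finitely many elements fail over extensions of odd degree, and for each odd $d$ there are only finitely many minimal totally real extensions of degree $d$.
\end{thm*}

In ranks $3$ and $4$ they indicate a variant for square-free elements. They also ask whether one element can have infinitely many minimal totally real extensions of odd degree, and whether ISTR fails over every proper totally real extension of odd degree. We know of no earlier answer to either question.

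After collecting some known results in Section~\ref{S:back}, we replace the hypothesis on the rank by a necessary and sufficient condition in Section~\ref{S:fin}. Let $\mc E(\Lambda)$ be the set of elements which are represented by the spinor genus of $\Lambda$ but not by $\Lambda$. It is finite in rank at least $5$ by \cite{HKK}.

\begin{thm*}[see Theorem~\ref{T:A}]
Let $(\Lambda,Q)$ be a positive definite $\oo_K$-lattice of rank $n\ge2$. Each of the two finiteness statements above holds if and only if $\mc E(\Lambda)$ is finite. If $\mc E(\Lambda)$ is infinite and $n\geq 3$, then for every odd $d\ge3$ there are infinitely many totally real extensions of degree $d$ without intermediate fields, over each of which infinitely many elements fail.
\end{thm*}

Next we let the degree vary. Only elements represented by the spinor genus can fail in odd degree; for $n\geq4$ these are just the locally represented elements \cite{Hs}. We prove a converse. Let $\mf n$ be the ideal generated by $Q(\Lambda)$, let $\Nm$ be the absolute norm, and let $\mu_i$ be the least number such that $\Lambda$ contains $i$ linearly independent vectors with $\Nm Q(x)\le\mu_i$.

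\begin{thm*}[see Theorem~\ref{T:B} and Proposition~\ref{P:sharp}]
Let $n\ge3$. There is a constant $C$, depending only on $K$ and $n$, such that every $a$ represented by the spinor genus of $\Lambda$ with
\[\Nm a\ge C\mu_1\mu_n/\Nm\mf n\]
is represented over a totally real extension of odd degree. If $a\notin Q(\oo_K)$, then infinitely many such extensions are minimal for $a$. For $K=\qq$ and every $n\ge 3$, the bound is optimal up to the value of $C$.
\end{thm*}

This answers the first question. We can also say how the number $M_d(a)$ of minimal totally real extensions of degree $d$ grows.

\begin{thm*}[see Theorems~\ref{T:A} and \ref{T:C}, and Example~\ref{E:29}]
One always has $M_d(a)\le\exp(O(d^2))$, and this is sharp in every rank $n\geq2$. For instance, the form $X_1^2+X_1X_2+6X_2^2+30(X_3^2+\dots+X_n^2)$ over $\zz$ has
\[M_d(29)=(29/23)^{(1/8+o(1))d^2}\qquad(d\to\infty,\ d\text{ odd}).\]
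\end{thm*}

Finally, a single binary form answers the second question for all extensions of a given degree.

\begin{thm*}[see Theorem~\ref{T:D}]
Let $K$ be totally real, $d\ge2$, and $p$ a sufficiently large prime. For the form $X^2+p^2Y^2$, infinitely many elements of $\oo_K$ fail over each totally real extension $L/K$ of degree $d$.
\end{thm*}

The last three theorems are proved in Section~\ref{S:fail}. The main tool, developed in Section~\ref{S:conic}, is a theorem of Fekete--Szeg\H{o} type for conics. Rumely \cite{Ru} constructs totally real integral points on general curves, but we need points of odd degree, and these are subject to a class group obstruction. We remove it by cutting the quadric $Q=a$ down one dimension at a time.

\section{Background}\label{S:back}
From now on $K$ is totally real, and $(\Lambda,Q)$ is a positive definite $\oo_K$-lattice of rank $n\ge2$ with $Q(\Lambda)\subseteq\oo_K$. Put $V=K\Lambda$, $\Lambda_L=\Lambda\otimes\oo_L$ and $b(x,y)=Q(x+y)-Q(x)-Q(y)$. We write $\ad$ for the finite adeles, $\theta$ for the spinor norm, $O'$ for its kernel in $\SO$, and $\spn(\Lambda)$ for the spinor genus. Let $K^+$ be the group of totally positive elements. For $n\ge3$ and $g\in\SO(V)(\ad)$, by \cite[101:8, 102:7]{OM},
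\begin{equation}\label{E:spn}
\theta(g)\in K^+\prod_v\theta(\SO(\Lambda_v))\quad\Longrightarrow\quad g\Lambda\in\spn(\Lambda).
\end{equation}

Let $M$ be a unimodular lattice of rank at least $2$ at a non-dyadic place. Then $\theta(\SO(M))$ contains the units. Let $y\in M$ be primitive, and suppose that $Q(y)$ is not a unit or that the rank is at least $3$. Then $y$ lies in a unimodular binary sublattice with isotropic reduction, so
\begin{equation}\label{E:hyp}
y=e+Q(y)f\qquad\text{with } e,f\in M,\quad Q(e)=Q(f)=0,\quad b(e,f)=1.
\end{equation}
The rotation $e\mapsto\xi e$, $f\mapsto\xi^{-1}f$ has spinor norm $\xi$.

By weak approximation for the coefficients of a polynomial, there are infinitely many totally real extensions $L/K$ of given degree $d\geq 2$, with prescribed completions at finitely many primes, whose Galois closure has group $S_d$ and is linearly disjoint from a given finite extension of $K$. Such extensions have no intermediate fields.

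We need two known theorems. In each case we explain how our formulation follows from the published statements.

\begin{thm}[Xu \cite{Xu}, He \cite{He}]\label{T:XH}
If $[L:K]$ is odd and $a\in Q(\oo_L)\cap\oo_K$, then $a$ is represented by $\spn(\Lambda)$.
\end{thm}
\begin{proof}
Let $a\neq0$. It is locally represented \cite[Proposition 2.4]{DKKY}, so $a=Q(x)$ with $x\in\Gamma$ and $\Lambda=g\Gamma$ for some $g\in\SO(V)(\ad)$. The set $\Theta_v=\{\theta(\sigma):\sigma\in\SO(V_v),\ x\in\sigma\Gamma_v\}$ is a group \cite{HSX}. The norm principle (\cite{Xu} for non-dyadic $v$, \cite[Theorem 4.2]{He} for dyadic $v$) says that $N_{L_w/K_v}\Theta_w\subseteq\Theta_v$ for $w\mid v$. By hypothesis $\theta(g)\in\theta(\SO(V_L))\prod\Theta_w$. Take norms, and use Knebusch's norm principle and the oddness of the degree. This gives $\theta(g)\in\theta(\SO(V))\prod\Theta_v$, so some lattice in $\spn(\Lambda)$ contains $x$.
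\end{proof}

For $0\ne x\in V$ and a lattice $\Gamma$ in the genus of $\Lambda$, the \emph{content} of $x$ is the fractional ideal $\mf c$ with $Kx\cap\Gamma=\mf c^{-1}x$. The \emph{height} $H(x,\Gamma)$ is the norm of the integral ideal $Q(x)\mf c^{-2}$. It depends only on $Kx$ and $\Gamma$, and for fixed $\Gamma$ only finitely many lines have height below a given bound.

\begin{thm}\label{T:height}
Let $n\in\{3,4\}$. There is a constant $B(\Lambda)$ such that $Q(x)\in Q(\oo_K)$ whenever $x\in\Gamma\in\spn(\Lambda)$ and $H(x,\Gamma)>B(\Lambda)$.
\end{thm}
\begin{proof}
Let $n=3$; for $K=\qq$ this case is due to Duke and Schulze-Pillot \cite{DSP}. The group $\SO(V)$ is the projective unit group of a quaternion algebra. By Duke's theorem over number fields \cite[Theorem 4.6]{ELMV}, every weak limit of the measures on homogeneous toral sets of growing discriminant is a probability measure invariant under the image of the adelic spin group. Fix $\Gamma$, and apply this to the stabilisers $T_i$ of vectors $x_i\in\Gamma$ with heights tending to infinity. The $g$ with $g\Gamma\in\spn(\Lambda)$ form an open subgroup of finite index, which therefore has mass bounded below. By invariance, the open and closed subset on which $g\Gamma\cong\Lambda$ has positive mass in every limit. So for large $i$ some $g\in T_i(\ad)$ satisfies $x_i\in g\Gamma\cong\Lambda$. As $\spn(\Lambda)$ has finitely many classes, this suffices.

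Let $n=4$. Fix two odd primes $\mf p_1,\mf p_2$ at which $\Lambda$ is a sum of two unimodular hyperbolic planes. By \cite[Theorem 8]{SP09}, $\Lambda$ represents every lattice of rank one with sufficiently large minimum which is locally primitively represented and has discriminant of valuation at most $1$ at some $\mf p_i$. For suitable $k_i\ge0$ the lattices $\mf p_i^{-k_i}(Kx\cap\Gamma)$ satisfy these local conditions. Both contain $x$, and one has minimum at least $H(x,\Gamma)^{1/2}$.
\end{proof}

We end with binary lattices; compare \cite{EP}. For $n=2$, identify $V$ with a totally imaginary quadratic extension $E/K$ so that $Q$ is a multiple of the norm. Then $\SO(V)$ is the norm one torus $T$, and $\Lambda$ is an invertible module over its multiplier ring $\oo\subset E$. Write the finite abelian group
\[G=T(\ad)\big/\,T(K)\bigl(T(\ad)\cap\widehat\oo^\times\bigr)\]
additively, and let $\Lambda_s$ be the translate of $\Lambda$ by a representative of $s\in G$. The conjugate $\bar\Lambda$ is such a translate; call its class $\kappa$. Locally, the kernel of $\theta$ consists of the squares in $T$. Hence $\spn(\Lambda)$ consists, up to isometry, of the $\Lambda_s$ with $s\in2G$.

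By Hilbert's Theorem 90, $y\mapsto y/\bar y$ induces a surjection $\Pic(\oo)\to G$, $\mf A\mapsto[\mf A]$. A \emph{split prime} is a prime of $\oo$ above a prime of $K$ which splits in $E$ and is prime to the conductor. Each class in $\Pic(\oo)$ contains infinitely many split primes of absolute degree one. For $L/K$ totally real, define $G_L$ in the same way from $\oo\otimes\oo_L$. There are an extension map $G\to G_L$ and a norm map $G_L\to G$, whose composite is multiplication by $[L:K]$.

\begin{lem}\label{L:bin}
Let $s\in G$, let $\mf P$ be a split prime above $\mf p$, and suppose that $s$ and $s\pm[\mf P]$ lie outside $\{0,\kappa\}$. Let $\mf P_0\nmid\mf p$ be one of the infinitely many split primes for which $\mf P_0\mf p\Lambda_s=x\oo$ is principal. Then $[\mf P_0]=\kappa-2s$ and $Q(x)\notin Q(\oo_K)$. Moreover, $Q(\pi x)\notin Q(\oo_K)$ if $\pi\in\oo_K$ generates a power of a further prime of $K$ lying below a split prime of class $0$.
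\end{lem}
\begin{proof}
Dividing the equality of ideals by its conjugate gives $[\mf P_0]+s=\kappa-s$. If $\Lambda$ represents $Q(x)$, then $x\in\sigma\Lambda_s$ for some $\sigma\in T(\ad)$ of class $-s$. Wherever $x$ generates $\Lambda_s$, the element $\sigma$ is a local unit of $\oo$. Its valuation is $0$ or $1$ at $\mf P_0$, and $0$ or $\pm1$ at $\mf P$. So $-s\in\{0,\kappa-2s\}+\{0,\pm[\mf P]\}$, contrary to the hypothesis. For $\pi x$ the further prime contributes $0$ to the class of $\sigma$.
\end{proof}

\section{Finiteness results}\label{S:fin}
\begin{thm}\label{T:A}
Let $(\Lambda,Q)$ be positive definite of rank $n\geq2$.
\begin{enumerate}[\upshape(1)]
\item Every element which fails over an extension of odd degree lies in $\mc E(\Lambda)$, and $M_d(a)\le\exp(O(d^2))$ for each fixed $a$. So if $\mc E(\Lambda)$ is finite, there are at most $\exp(O(d^2))$ minimal totally real extensions of odd degree $d$.
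\item Suppose that $\mc E(\Lambda)$ is infinite, and let $d\ge3$ be odd. If $n=2$, assume also that $d\ge|G|$ and that the odd part of $|G|$ divides $d$. Then there are infinitely many totally real extensions $L/K$ of degree $d$ without intermediate fields, over each of which infinitely many elements fail.
\end{enumerate}
\end{thm}
\begin{proof}[Proof of \textup{(1)}]
The first claim is Theorem~\ref{T:XH}. As in \cite[Theorem 3.1]{DKKY}, a minimal totally real field for $a$ is generated by $n$ algebraic integers whose conjugates are bounded in terms of $\Lambda$ and $a$. There are $\exp(O(d^2))$ monic integer polynomials of degree at most $d[K:\qq]$ with roots so bounded.
\end{proof}

\begin{proof}[Proof of \textup{(2)} for $n\ge3$]
By \cite{HKK} we have $n\le4$. By Theorem~\ref{T:height}, the elements of $\mc E(\Lambda)$ are values of $Q$ on finitely many lines in finitely many lattices. So there are $\Gamma\in\spn(\Lambda)$, $x\in V$ and a set $\mc C\subset K^\times$, infinite modulo units, such that $cx\in\Gamma$ and $Q(cx)\notin Q(\oo_K)$ for all $c\in\mc C$.

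\emph{Case 1: $v_{\mf p}(\mc C)$ is unbounded for some $\mf p$.} Take $L$ with group $S_d$ and with a place $w$ of local degree $2$ over $\mf p$. Then $V_w$ is isotropic, and Eichler transformations show that the $O'(V_w)$-orbit of $x$ is unbounded. Changing $\Gamma_L$ only at $w$, we obtain $\Gamma'\in\spn(\Lambda_L)$ with $H(x,\Gamma')>B(\Lambda_L)$. For $c\in\mc C$ with $v_{\mf p}(c)$ large we have $cx\in\Gamma'$, so $Q(cx)$ fails over $L$ by Theorem~\ref{T:height}.

\emph{Case 2: infinitely many primes divide elements of $\mc C$.} (For families of this kind see \cite{SP00}.) Call a prime good if it is odd, $\Lambda$ and $\Gamma$ coincide and are unimodular there, and $x$ is integral with $Q(x)$ a unit. Fix a good $\mf p$ with $\Nm\mf p>B(\Lambda)$ and $c\in\mc C$ with $r=v_{\mf p}(c)\ge1$. Consider the good primes $\mf q\nmid c$ such that $\mf q\mf p^{-1}=(\pi)$, with $\pi$ totally positive and a square at every prime that is not good. They include almost all primes in a narrow ray class. Put $c'=c\pi^r$, so that $c'x\in\Gamma$.

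We claim that $Q(c'x)\notin Q(\oo_K)$. Suppose that $y\in\Lambda$ and $Q(y)=Q(c'x)$, and put $y'=\pi^{-r}y$. Then $Q(y')=Q(cx)$, so $y'\notin\Lambda$. Hence the content of $y'$ has valuation $-k$ at $\mf q$, with $1\le k\le r$. It has valuation $r$ at $\mf p$ and is integral elsewhere. By \eqref{E:hyp} there are rotations $g_{\mf q},g_{\mf p}$, both of spinor norm $\pi^k$, such that the content of $y'$ in $\Lambda'=g_{\mf p}g_{\mf q}\Lambda$ has valuation $0$ at $\mf q$ and $r-k$ at $\mf p$. By \eqref{E:spn} and the choice of $\pi$ we have $\Lambda'\in\spn(\Lambda)$. Moreover $y'\in\Lambda'$ and $H(y',\Lambda')\ge\Nm\mf p^{2k}$. So $Q(cx)\in Q(\oo_K)$, a contradiction.

Take $L$ whose Galois closure has group $S_d$ and is linearly disjoint from the ray class field. Infinitely many of our primes $\mf q$ split completely in $L$. By \eqref{E:hyp} there is a rotation of $V_{\mf q}$ which moves $\Gamma_{\mf q}$ to a lattice in which $x$ has content $\mf q^{-1}$. Let $g\in\SO(V_L)(\ad_L)$ equal this rotation at two places above $\mf q$, and $1$ elsewhere.

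Fix a plane $W\subseteq x^\perp$; it is similar to the norm form of a totally imaginary quadratic extension $E/K$. The quadratic character of $EL/L$ is trivial on $\theta(g)$, since the two places contribute equally. So $\theta(g)=\lambda y\bar y$ with $\lambda\in L^+$ and $y$ a finite idele of $EL$. The rotation $\tau=y/\bar y$ of $W$ fixes $x$ and has spinor norm $y\bar y$. Hence $\tau g\Gamma_L\in\spn(\Lambda_L)$, and this lattice contains $c'x$ with height at least $\Nm\mf q^4$. For large $\mf q$, Theorem~\ref{T:height} shows that $Q(c'x)$ fails over $L$.

As $\mc C$ is infinite modulo units, one of the two cases occurs.
\end{proof}

\begin{proof}[Proof of \textup{(2)} for $n=2$]
Since $\mc E(\Lambda)\ne\emptyset$, we have $2G\not\subseteq\{0,\kappa\}$. We first find $s,g\in G$ such that $s,s\pm g\notin\{0,\kappa\}$ and $ds\in\langle\kappa-2s,g\rangle$. If $G$ is not a $2$-group, take $g=0$ and $s\notin\{0,\kappa\}$ of odd order. If $G$ is a $2$-group and $2\kappa\ne0$, take $g=0$ and $s=-\kappa$. Otherwise take $g$ with $2g\notin\{0,\kappa\}$, and $s=2g$. As $d\ge|G|$, there are $0\le i,j\le d$ with $ds+j(\kappa-2s)+ig=0$.

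Choose $\mf P$ with $[\mf P]=g$, and $\mf P_0,x$ as in Lemma~\ref{L:bin}. Take $L$ with group $S_d$ in which the primes below $\mf P_0$ and $\mf P$ split completely. Multiply $(\Lambda_s)_L$ by $\mf Q\bar{\mf Q}^{-1}$ for $j$ primes $\mf Q$ above $\mf P_0$ and $i$ primes above $\mf P$. The resulting lattice contains $x$, and its class $s'\in G_L$ has norm $0$.

There are infinitely many split primes $\mf Q'$ of $\oo\otimes\oo_L$ of degree one with $[\mf Q']=-s'$, and the prime of $\oo$ below such a $\mf Q'$ has class $0$. Let $\pi$ generate a positive power of $\mf Q'\cap\oo_K$. Multiplying our lattice by $\mf Q'\bar{\mf Q}'^{-1}$ gives a lattice isometric to $\Lambda_L$ which contains $\pi x$. By Lemma~\ref{L:bin}, $Q(\pi x)$ fails over $L$ for almost all these $\mf Q'$.
\end{proof}

\begin{eg}
It is classical that $\langle1,1,7,7\rangle$ represents $3\cdot49^k$ locally but not over $\zz$: it misses $3$, and a value divisible by $49$ forces all variables to be divisible by $7$. So both conclusions of the theorem of \cite{DKKY} are false in rank $4$, for every odd $d\geq3$.
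\end{eg}

\begin{rem}
For $n=2$ some condition on $d$ is needed. Let $Q=2X^2+XY+3Y^2$, which corresponds to an ideal $I$ of $E=\qq(\sqrt{-23})$ generating the class group $\zz/3\zz$. If $a$ is locally but not globally represented, then all primes of $E$ dividing $a$ are principal. If $a$ fails in degree $d$, taking norms to $E$ shows that $I^d$ is principal. So ISTR holds for $Q$ in all degrees prime to $6$.
\end{rem}

\section{Totally real points on conics}\label{S:conic}
Let $F$ be totally real, $E/F$ a totally imaginary quadratic extension, and $T$ the conic $z\bar z=1$ over $F$. For each finite place $v$ fix an $F$-embedding $E\to\bar F_v$. It identifies $T(\bar F_v)$ with $\bar F_v^\times$, and we use it to evaluate elements of $E_v=E\otimes F_v$.

A polynomial $Z^d+c_1Z^{d-1}+\dots+c_d$ over $E$ or $E_v$ is \emph{reciprocal} if $c_d\bar c_d=1$ and $c_{d-j}=c_d\bar c_j$. Taking roots identifies reciprocal polynomials with effective divisors on $T$ over $F$ or $F_v$. For $d=2m+1$, the coefficients $c_1,\dots,c_m$ are arbitrary, and together with $c_d$ they determine the polynomial.

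A \emph{system of local conditions} consists of the following data for each finite $v$: an open Galois-stable set $\Omega_v\subseteq T(\bar F_v)$, a function
\[t_v=\alpha_vz+\bar\alpha_vz^{-1}+\beta_v\qquad(\alpha_v\in E_v^\times,\ \beta_v\in F_v),\]
and a monic quadratic $P_v\in\oo_v[X]$, such that $\Omega_v\supseteq\{|P_v(t_v)|<1\}$. Outside a finite set $S$ we require that $\alpha_v$ is a unit, $\beta_v$ is integral, and $\Omega_v=\{|t_v|\le1\}=\{|z|=1\}$. Whenever $\Omega_v\supseteq\{|t_v|\le1\}$, any $P_v$ will do.

Let $\mf a$ be the ideal of $E$ defined by $\alpha=(\alpha_v)$. We call $R=\Nm\mf a$ the \emph{capacity}. An integer $e\ge1$ is \emph{admissible} if there is $c\in T(F)$ such that, for every $v$, some reciprocal polynomial over $E_v$ of degree $e$ with constant term $c$ has all its roots in $\Omega_v$.

The next proof chooses coefficients successively, an idea that goes back to Fekete and Szeg\H{o} \cite{FS}. For polynomials with all roots on a circle, compare \cite{Ro,DH}.

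\begin{prop}\label{P:conic}
Suppose that $R>1$, and let $F^\sharp/F$ be finite. There is an even $h$ with the following property. If $e$ is odd and admissible, then as $d\to\infty$ with $d\equiv e\pmod h$ there are at least $R^{(1/8-o(1))d^2}$ closed points of $T$ of degree $d$ such that
\begin{enumerate}[\upshape(a)]
\item all conjugates lie in $\Omega_v$, for every finite $v$;
\item the residue field is totally real;
\item the absolute Galois group of $F^\sharp$ acts on the conjugates as the full group $S_d$.
\end{enumerate}
In particular, this holds as $d\to\infty$ through all admissible odd integers.
\end{prop}
\begin{proof}
\emph{Step 1: the constant term.} Put $\omega=\bar\alpha/\alpha\in T(\ad_F)$. For $v\in S$, the polynomial $p_v=(Z/\alpha_v)^2P_v(t_v(Z))$ is a reciprocal quartic with constant term $\omega_v^2$ and roots in $\Omega_v$. Fix discs in $\Omega_v$ around these roots. Multiplying the roots by $s\in T(F_v)$ multiplies the constant term by $s^4$. So there is a compact open subgroup $U_v\subseteq T(F_v)$ such that, for each $u\in U_v$, some reciprocal quartic $p_{v,u}$ has constant term $u\omega_v^2$ and has its roots in the same respective discs. For $v\notin S$ let $U_v$ be the group of units in $T(F_v)$. Put $U=\prod U_v$, and let $h$ be four times the order of $T(\ad_F)/T(F)U$.

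Let $e=2e'+1$ be admissible, as witnessed by $c$ and polynomials $f_v$. Let $d=e+2k=2m+1$, where $k>0$ and $h\mid 2k$. Choose $u\in U$ with $u\omega^k\in T(F)$, and set $c_d=cu\omega^k\in T(F)$. This is a unit outside $S$. For $v\in S$,
\[g_v=f_v\,p_{v,u_v}\,p_v^{k/2-1}\]
is reciprocal of degree $d$ with constant term $c_d$.

\emph{Step 2: the places in $S$.} Fix $v\in S$ and put $\nu=c_d\omega_v^{-m}$; note that $|\nu|$ does not depend on $d$. For $\eta_1,\dots,\eta_m\in E_v$ consider
\begin{equation}\label{E:pert}
g=g_v+\alpha_v^{-m}Z^m\sum_{j=1}^m(\eta_jZ+\nu\bar\eta_j)\,t_v(Z)^{m-j}.
\end{equation}
This is reciprocal of degree $d$ with constant term $c_d$, and the $j$th summand contributes the leading term $\alpha_v^{-j}\eta_jZ^{d-j}$.

Let $z\notin\Omega_v$ and $\tau=\max(1,|t_v(z)|)$. Since $|P_v(t_v(z))|\ge1$, this absolute value equals $\tau^2$. Also $|p_{v,u_v}(z)|=|p_v(z)|$, and $|f_v(z)|\gg\max(1,|z|)^e$ because $\Omega_v$ is open. Since $\tau\ll\max(|z|,|z|^{-1})$, we get
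\[|\alpha_v^mz^{-m}g_v(z)|=|\alpha_v|^{e'}\,|z^{-e'}f_v(z)|\,\tau^k\gg\max(1,|z|)\,\tau^m,\]
with constants independent of $d$ and $z$. The sum in \eqref{E:pert} is
\[\ll\max_j(|\eta_j|,|\bar\eta_j|)\,\max(1,|z|)\,\tau^{m-1}.\]
So there is $N$, independent of $d$, such that all roots of $g$ lie in $\Omega_v$ if all $\eta_j\in\mf p_v^N\oo_{E_v}$. In terms of the coefficients of $g$, this asks that each $c_j$, $j\le m$, lie in a coset of $\mf p_v^N\alpha_v^{-j}\oo_{E_v}$ determined by $c_1,\dots,c_{j-1}$.

\emph{Step 3: the other finite places.} For $v\notin S$, condition (a) holds if all $c_j$ are integral. Choose three places outside $S$ which split completely in $EF^\sharp$. At each, prescribing $c_1,\dots,c_m$ modulo both primes of $E$ above it amounts to prescribing $g$ modulo one of them, subject only to its constant term. Over a finite field there are monic irreducible polynomials of every large degree with any given nonzero constant term, since most elements of given norm generate the extension. We may therefore prescribe the factorisation types $(d)$, $(d-1,1)$ and $(d-2,2)$. The Galois group of $g$ over $EF^\sharp$ is then doubly transitive and, as $d$ is odd, contains a transposition. This gives (c).

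\emph{Step 4: the real places.} By Steps 2 and 3, all conditions at finite places are met if each $c_j\in E$ is chosen, in turn, in a certain coset of $\mf m\mf a^{-j}$. Here the ideal $\mf m$ is independent of $d$. Let $l=[E:\qq]$. By the finiteness of the class group and the unit theorem, there is $C_E$ with this property: if $B^l\ge C_E\Nm\mf b$, then every coset of the fractional ideal $\mf b$ has at least $B^l/(C_E\Nm\mf b)$ points in every polydisc of radius $B$ in $E\otimes\rr$.

Fix $r$ with $1<r^l<R$, and $B$ with $B^l=C_E\Nm\mf m$. Write
\[H(X)=1+c_1X+\dots+c_mX^m,\qquad\log H(X)=\sum_{j\geq 1}\varepsilon_jX^j.\]
For $j\le m$, the difference $\varepsilon_j-c_j$ depends only on $c_1,\dots,c_{j-1}$. So there are at least $(Rr^{-l})^j$ allowed values of $c_j$ with $|\varepsilon_j|\le Br^{-j}$ in every complex embedding. This gives at least $(Rr^{-l})^{(d^2-1)/8}$ polynomials $g$.

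Fix an embedding. On $|X|\le\sqrt r$, the function $\Phi=\exp(\sum_{j\le m}\varepsilon_jX^j)$ and its inverse are bounded independently of $d$. Its Taylor polynomial of degree $m$ is $H$. By Cauchy's estimates $|\Phi-H|\ll r^{-m/2}$ on $|X|\le1$, so for large $d$ the polynomial $H$ has no zero there. Put $H^*=\sum_{j=0}^m\bar c_jX^{m-j}$, with $c_0=1$. Then $|H^*|=|H|$ on the unit circle, and hence $|H^*|\le|H|$ inside it. Therefore
\[X^dg(1/X)=H(X)+c_dX^{m+1}H^*(X)\]
has no zero with $|X|<1$. As $|c_d|=1$, all roots of $g$ lie on the unit circle. This is (b). Finally, $r$ can be taken arbitrarily close to $1$.
\end{proof}

\begin{lem}\label{L:adm}
Suppose that, for every $v$, either $1\in\Omega_v$, or the quotients of elements of $\Omega_v\cap T(F_v)$ generate $T(F_v)$. Then for every $r\ge1$ there is an admissible $e\equiv1\pmod r$.
\end{lem}
\begin{proof}
For some $k$ and each $v\in S$ we can write $1=y_{v,1}\cdots y_{v,k+1}/(y_{v,k+2}\cdots y_{v,2k+1})$ with $y_{v,i}\in\Omega_v\cap T(F_v)$. Choose compact open subgroups $U_v$ with $y_{v,1}U_v\subseteq\Omega_v$, and take the units outside $S$. Let $h$ be a positive multiple of $r$ and of the order of $T(\ad_F)/T(F)\prod U_v$. The idele with components $(\prod_iy_{v,i})^h$ in $S$ and $1$ elsewhere equals $cu$, with $c\in T(F)$ and $u\in\prod U_v$.

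For $v\in S$, take $y_{v,i}$ with multiplicity $h+1$ if $i\le k+1$ and $h-1$ otherwise, and replace one copy of $y_{v,1}$ by $y_{v,1}u_v^{-1}$. These are $e=1+(2k+1)h$ points of $\Omega_v$ with product $c$. For $v\notin S$ take $c,1,\dots,1$.
\end{proof}

\section{Failures of ISTR}\label{S:fail}
Fix a totally positive $a\in\mf n$, and let $F\supseteq K$ be totally real. A point of $V\otimes\bar F_v$ is \emph{integral} if it lies in the span of $\Lambda$ over the valuation ring of $\bar F_v$. We write $x\succ y$ if $x-y$ is totally positive.

A \emph{slice} over $F$ is an affine subspace $A\subseteq V_F$ which meets $\Lambda_F$. Write $W$ for its direction, $M=W\cap\Lambda_F$, and $o$ for the point of $A$ orthogonal to $W$. The quadric $X_A=\{x\in A:Q(x)=a\}$ is given by $Q(x-o)=\rho$, where $\rho=a-Q(o)$ is the \emph{squared radius}. We always require $\rho\succ0$, and we let $\SO(W)$ act about the centre $o$.

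We call $A$ \emph{weakly solvable} if there is $x\in X_A(F)$ whose $O'(W_v)$-orbit contains an integral point for every finite $v$. We call $A$ \emph{solvable} if there is $x\in X_A(F)$ such that, at each finite $v$ where $x$ is not integral, $v$ is non-dyadic, $M_v$ is unimodular and $v(\rho)>0$.

At a place of the latter kind, $M_v$ is an orthogonal summand of $\Lambda_{F,v}$, so $o$ is integral. By \eqref{E:hyp}, there is a hyperbolic pair $e,f\in M_v$ such that $x$ is one of the points
\begin{equation}\label{E:ann}
o+\xi e+\xi^{-1}\rho f\qquad(\xi\in F_v^\times),
\end{equation}
and these points are integral for $v(\xi)\in\{0,1\}$. Since $O'(W_v)$ can multiply $\xi$ by any square, a solvable slice is weakly solvable.

\begin{lem}\label{L:plane}
Suppose that $\dim A=2$, that $Q(M)$ generates $\mf n\oo_F$, and that $x\in X_A(F)$. Identify $X_A$ with $T=\SO(W)$ so that $x$ corresponds to $1$. Then the sets of integral points form a system of local conditions of capacity $\Nm(\rho\mf n\mf d^{-1})$, where $\mf d$ is the ideal generated by the Gram determinants of $b$ on $M$.
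\end{lem}
\begin{proof}
Fix $x_1\in A\cap\Lambda_F$. Choose a basis $\gamma,\delta$ of $M_v$ such that $Q(\gamma)$ generates $\mf n\oo_v$, and write the points of $A$ as $x_1+s\gamma+t_v\delta$. Dividing the equation $Q=a$ by $Q(\gamma)$ gives a monic equation for $s$ over $\oo_v[t_v]$. So the integral points are those with $|t_v|\le1$. If $\delta_0$ is the component of $\delta$ orthogonal to $\gamma$, then
\[\alpha_v\bar\alpha_v=\frac{\rho}{4Q(\delta_0)}=\frac{\rho\,Q(\gamma)}{4Q(\gamma)Q(\delta)-b(\gamma,\delta)^2}.\]
This gives the capacity. For almost all $v$ we have $M_v=\oo_{E_v}(x-o)$ and $o-x_1\in M_v$, so that $\alpha_v$ is a unit and $\beta_v$ is integral.
\end{proof}

The next proposition is the heart of the argument. It uses an auxiliary conic on which only one coordinate is made integral. The denominators of the other coordinates are confined to primes dividing the new squared radius, where \eqref{E:ann} makes them harmless.

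\begin{prop}\label{P:slice}
Let $A$ be a weakly solvable slice over $F$ of dimension at least $3$. Let $W'\subset W$ be a hyperplane such that the values of $Q$ on $M'=W'\cap\Lambda_F$ generate $\mf n\oo_F$. Suppose that $\Nm\rho>\Nm(16Q(u))$ for some $u\in M\setminus W'$. Let $r$ be even and $F^\sharp/F$ finite. Then there are a totally real extension $F'/F$ of degree $\equiv1\pmod r$, linearly disjoint from $F^\sharp$, and a solvable slice over $F'$ with direction $W'_{F'}$ and squared radius $\rho'\succ\rho/2$.
\end{prop}
\begin{proof}
Let $\ell$ be the linear form on $W$ with kernel $W'$ and $\ell(u)=1$. Fix $x_1\in A\cap\Lambda_F$ and put $t(x)=\ell(x-x_1)$. Let $u_0$ be the component of $u$ orthogonal to $W'$, and $m=Q(u_0)$, so that $\Nm m\le\Nm Q(u)$. The section of $X_A$ at level $t$ has squared radius
\[q(t)=\rho-m(t-t(o))^2.\]
Choose a finite set $S_0$ of finite places, containing the dyadic ones, outside which $M'_v$ is unimodular, $m$ is a unit and $M_v=M'_v\perp\oo_vu_0$. For $v\notin S_0$ the polynomial $-q/m$ is monic and integral.

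\emph{Choice of a point.} Let $x$ witness weak solvability. Choose a finite place $\lambda\notin S_0$ at which $q$ has a root and the orthogonal complement of $x-o$ in $W$ is isotropic. By strong approximation for $\Spin(W)$ away from $\lambda$, we can move $x$ to a point $x_0\in X_A(F)$ which is integral at all finite $v\ne\lambda$ and satisfies $|t(x_0)-t(o)|<\frac35\sqrt{\rho/m}$ at every real place.

\emph{Choice of a conic.} Consider the planes $x_0+\langle\gamma,\delta\rangle$ with $\gamma\in W'$, $\delta\in W$ and $\ell(\delta)=1$, and their intersections $Y$ with $X_A$. We impose three conditions, each of which holds on a nonempty open set of local pairs $(\gamma,\delta)$.
\begin{enumerate}[(i)]
\item At $v\in S_0$: the vectors $\gamma,\delta$ are integral and $Q(\gamma)$ generates $\mf n\oo_v$.
\item At each real place: $q(t)>\rho/2$ on the circle $Y$, and the values of $t$ on $Y$ fill an interval of length greater than $\sqrt{\rho/m}$.
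\item At $\lambda$: if $Y$ is smooth, then its group of rotations over $F_\lambda$ is generated by the quotients of points of $Y(F_\lambda)$ with $|q(t)|<1$.
\end{enumerate}
For (i), use the hypothesis on $M'$ and $\delta=u$. For (ii), start from a great circle through $x_0$ on which the maximum of $|t-t(o)|$ is $\frac35\sqrt{\rho/m}$; it exists because $\dim A\ge3$.

For (iii), note that $q(t(x_0))\ne0$, so $\ell$ does not vanish on the orthogonal complement of $x_0-o$ in $W_\lambda$. This complement is spanned by isotropic vectors, so it contains an isotropic $e$ with $\ell(e)=1$. The line $x_0+F_\lambda e$ lies on $X_A$ and contains a point $y$ with $q(t(y))=0$. The orthogonal complement of $y-o$ is nondegenerate and contains $e$, so it contains an isotropic $f$ with $b(e,f)=1$. The plane $\{y+\xi e+\eta f\}$ passes through $x_0$ and meets $X_A$ in $\xi\eta=0$.

A nearby plane through $x_0$ therefore meets $X_A$ in a curve $\xi\eta=\zeta$, in nearby affine coordinates, with $\zeta$ as small as we please. There is $\varepsilon>0$, independent of the nearby plane, such that $|q(t)|<1$ for $|\xi|,|\eta|\le\varepsilon$. If $\zeta\neq0$, this covers all points of $Y(F_\lambda)$ with $|\zeta|/\varepsilon\le|\xi|\le\varepsilon$. For small $\zeta$ the quotients of these $\xi$ generate $F_\lambda^\times$, which proves (iii).

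By weak approximation we choose $(\gamma,\delta)$ over $F$ satisfying (i)--(iii). By (ii), $Y$ is smooth. Identify it with a norm one torus $T$ so that $x_0$ corresponds to $1$.

\emph{Local conditions.} Write $t=\alpha z+\bar\alpha z^{-1}+\beta$. At a real place, $t$ ranges over an interval of length $4|\alpha|$. So (ii) gives $16\alpha\bar\alpha\succ\rho/m$, and hence $N_{E/\qq}\alpha>1$.

For $v\in S_0$ let $\Omega_v$ be the set of integral points of $Y$, and $t_v=t-t(x_0)$. By (i) and the argument of Lemma~\ref{L:plane}, $\Omega_v\supseteq\{|t_v|\le1\}$. For $v\notin S_0$ let $\Omega_v$ consist of the points which are integral or satisfy $|q(t)|<1$, and put $t_v=t$, $P_v=-q/m$. The conditions in (i) hold at almost all $v$, so $\Omega_v=\{|t|\le1\}$ for almost all $v$. We have thus defined a system of local conditions of capacity $N_{E/\qq}\alpha>1$.

We have $1\in\Omega_v$ for $v\ne\lambda$, and (iii) holds at $\lambda$. Lemma~\ref{L:adm} and Proposition~\ref{P:conic} now give a field $F'$ as required and a point $x'\in Y(F')$ whose conjugates lie in every $\Omega_v$. Put $A'=x'+W'_{F'}$. We have $t(x')\in\ell(M)\oo_{F'}$, since this holds at every finite place. So $A'$ meets $\Lambda_{F'}$. Its squared radius is $\rho'=q(t(x'))\succ\rho/2$. A place at which $x'$ is not integral does not lie above $S_0$, so it is non-dyadic, $M'$ is unimodular there, and $|\rho'|<1$. Hence $A'$ is solvable.
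\end{proof}

\begin{thm}\label{T:B}
For $n\ge3$ there is $C=C(K,n)$ with the following property. Let $a$ be represented by $\spn(\Lambda)$, with $\Nm a\ge C\mu_1\mu_n/\Nm\mf n$. Then for every $r\ge1$ and every finite extension $K^\sharp/K$ there is a totally real $L/K$ of degree prime to $r$, linearly disjoint from $K^\sharp$, with $a\in Q(\oo_L)$.

In particular, if $a\notin Q(\oo_K)$, then there are infinitely many linearly disjoint totally real extensions of odd degree which are minimal for $a$.
\end{thm}
\begin{proof}
We may assume that $r$ is even. Implied constants depend only on $K$ and $n$. Choose independent $x_1,\dots,x_n\in\Lambda$ with $\Nm Q(x_i)=\mu_i$. After multiplying the $x_i$ by units, all conjugates of all $Q(x_i)$ are $\ll\mu_n^{1/[K:\qq]}$. Hence the $\zz$-lattice $(\Lambda,\Tr Q)$ has a basis $y_1,\dots,y_s$ satisfying the same bound.

We first construct a plane of small discriminant on which $Q$ generates $\mf n$. Let $p\equiv-1\pmod{2r}$ be a large prime, $\vartheta=2\cos(2\pi/p)$ and $F=K(\vartheta)$. Then $F$ is linearly disjoint from $K^\sharp$, and $[F:K]=(p-1)/2$ is prime to $r$. Put
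\[w=\sum_{i=1}^s\vartheta^{2^i}y_i\in\Lambda_F.\]
All conjugates of $Q(w)$ are $\ll\mu_n^{1/[K:\qq]}$. For large $p$ these powers of $\vartheta$ are linearly independent over $K$, so $w\notin Fx_1$. The exponents $2^i+2^j$, $i\le j$, are distinct. So $Q(w)=\phi(\vartheta)$, where $\phi$ is a polynomial independent of $p$ whose coefficients generate $\mf n$. Modulo the primes dividing $Q(x_1)$, the degree of $\vartheta$ tends to infinity with $p$. Hence, for large $p$, the elements $Q(x_1)$ and $Q(w)$ generate $\mf n\oo_F$.

Put $W_2=\langle x_1,w\rangle$. The ideal $\mf d$ of $W_2\cap\Lambda_F$ divides $4Q(x_1)Q(w)-b(x_1,w)^2$, so
\begin{equation}\label{E:disc}
(\Nm\mf d)^{1/[F:K]}\ll\mu_1\mu_n.
\end{equation}
Complete $W_2$ to a flag $W_2\subset\dots\subset W_n=V_F$ by adjoining suitable $x_i$.

The slice $V_F$ has squared radius $a$, and it is weakly solvable because $\spn(\Lambda)$ represents $a$. Since $\mu_1\ge\Nm\mf n$, we have $\Nm a\ge C\mu_n$. So for large $C$ we can apply Proposition~\ref{P:slice} $n-2$ times along the flag, each time with $u$ among the $x_i$, and with $F^\sharp$ the compositum of $K^\sharp$ and the current field. We obtain a solvable slice with direction $W_2$ and squared radius $\rho\succ a/2^{n-2}$. It is defined over a totally real field of degree prime to $r$ over $K$ which is linearly disjoint from $K^\sharp$.

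By Lemma~\ref{L:plane} and \eqref{E:disc}, the integral points of this slice have capacity greater than $1$ if $C$ is large. By \eqref{E:ann}, the hypothesis of Lemma~\ref{L:adm} holds. Proposition~\ref{P:conic} now gives $L$.

For the last claim, note that $L$ contains a minimal field, and let $K^\sharp$ be the compositum of the minimal fields already found.
\end{proof}

The bound cannot be improved, whatever the ratio $\mu_n/\mu_1$, even if extensions of even degree are allowed.

\begin{prop}\label{P:sharp}
Let $n\ge3$, and let $p<q$ be primes with $p\equiv1$ and $q\equiv5\pmod8$. The form $Q=\langle p,\dots,p,q\rangle$ over $\zz$ has $\mf n=\zz$, $\mu_1=p$ and $\mu_n=q$. Its spinor genus represents $a=pq-p-q$, but $a\notin Q(\oo_L)$ for every totally real $L$.
\end{prop}
\begin{proof}
The number $a/q$ is a square in $\zz_p$, the form $\langle p,p\rangle$ represents all units of $\zz_q$, and $a\equiv2p+q\equiv7\pmod8$. At the other primes $Q$ is universal. So $a$ is locally represented. All units are local integral spinor norms: at odd primes use $\langle p,p\rangle$, and at $2$ use reflections in vectors of norms $p$, $q$ and $2p+q$. By \eqref{E:spn} the genus is a single spinor genus.

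If $a\in Q(\oo_L)$, then $p(u+1)+q(v+1)=pq$ with $u,v\in\oo_L$ totally nonnegative. So $(u+1)/q$ is an algebraic integer with all conjugates in $(0,1)$, which is impossible.
\end{proof}

For binary forms over $\zz$ we can locate the threshold and count the minimal fields.

\begin{thm}\label{T:C}
Let $Q$ be a primitive positive definite binary form over $\zz$ of discriminant $D$, and let $a\in\zz^+\setminus Q(\zz)$.
\begin{enumerate}[\upshape(1)]
\item If $a<|D|$, then only finitely many totally real fields of odd degree are minimal for $a$.
\item If $a>|D|$, then
\[\log M_d(a)\sim\frac{d^2}8\log\frac a{|D|}\]
as $d\to\infty$ through the odd integers such that $a$ is integrally represented over at least one number field of degree $d$, of any signature.
\end{enumerate}
\end{thm}
\begin{proof}
By Springer's Theorem we may assume that $a\in Q(\qq)$. Lemma~\ref{L:plane}, with $A=V$, gives a system of local conditions of capacity $R=a/|D|$. An integral point over a field of degree $d$ shows that $d$ is admissible.

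If $R>1$, Proposition~\ref{P:conic} gives at least $R^{(1/8-o(1))d^2}$ integral closed points whose residue fields are totally real, have no intermediate fields, and hence are minimal. Distinct integers of a totally real field of degree $d$ are at distance at least $1$ in the maximum norm on $\rr^d$. So each field accounts for at most $\exp(O(d))$ points. This proves the lower bound in (2).

For the rest, note that the leading coefficients $\xi$ of the integral linear forms $\xi z+\bar\xi z^{-1}$ form a module over an order of $E$, say of conductor $f$. The completions of this module contain the $\alpha_v$. Taking sums of products, we see that every $\xi\in f\mf a^j$ is the leading coefficient of a function $\xi z^j+\dots+\bar\xi z^{-j}$ given by a polynomial in $\zz[X,Y]$.

Let $R>1$, and let $s_j\in E$ be the sum of $z^j$ over the conjugates of a totally real integral point of degree $d=2m+1$. The functions above have integral trace at this point. So, given $s_1,\dots,s_{j-1}$, the number $s_j$ lies in a fixed coset of the trace dual of $f\mf a^j$. As $|s_j|\le d$, it has $O(d^2R^j)$ possible values. The sums $s_1,\dots,s_m$ determine $c_1,\dots,c_m$. The constant term $c_d$ has absolute value $1$ and lies in the $d$th power of a fixed fractional ideal, so it has $\exp(O(d))$ possible values. Every minimal field is the residue field of such a point. Hence $M_d(a)\le R^{d^2/8}\exp(O(d\log d))$.

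For $R<1$ we use Fekete's argument. In the space of real trigonometric polynomials of degree at most $k$, the functions given by $\zz[X,Y]$ contain a lattice of covolume $R^{k^2/2}\exp(O(k))$. The unit ball of the supremum norm has volume at least $\exp(-O(k\log k))$. By Minkowski's theorem, some such nonzero function has absolute value less than $1$ on the real ellipse. It must vanish at every totally real integral point, so there are finitely many of these.
\end{proof}

\begin{eg}\label{E:29}
The norm form $X^2+XY+6Y^2$ of $E=\qq(\sqrt{-23})$ does not represent $29$ over $\zz$. The prime $29$ splits in $E$, and the cube of a prime above it has a generator $\gamma$. Thus $\gamma/29$ has norm $29$ and is a unit away from $29$. For odd $d\ge3$, the element $29^{(d-3)/2}\gamma\in\oo_E$ has norm $29^d$, and in each $\oo_E\otimes\zz_p$ it is a product of $d$ elements of norm $29$. So every odd $d\ge3$ is admissible. Proposition~\ref{P:conic} and Theorem~\ref{T:C} give
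\[M_d(29)=(29/23)^{(1/8+o(1))d^2}\qquad(d\to\infty,\ d\text{ odd}).\]
Adding terms $30X_i^2$ changes nothing, since in a totally real integral representation of $29$ the new variables have all conjugates in $(-1,1)$ and so vanish.
\end{eg}

It remains to fix the extension and vary the form.

\begin{thm}\label{T:D}
Let $d\ge2$, let $w$ be the number of roots of unity in $K(\sqrt{-1})$, and let $p>(4d+2)w+1$ be prime. For the form $X^2+p^2Y^2$ over $\oo_K$, infinitely many elements fail over each totally real extension $L/K$ of degree $d$.
\end{thm}
\begin{proof}
Here $\Lambda=\oo=\oo_K[p\sqrt{-1}]$. Modulo a prime of $K$ above $p$, the norm one units of $\widehat\oo_E$ map onto a cyclic group of order at least $p-1$, while those of $\widehat\oo$ map into $\{\pm1\}$. The units in $T(K)$ are roots of unity. So $G$ has a cyclic subgroup of order at least $(p-1)/w>4d+2$. In this subgroup, at most $2+2(d+1)+2(d-1)=4d+2$ elements $s$ have one of $s$, $(1+d)s$, $(1-d)s$ in $\{0,\kappa\}$. Choose any other $s$.

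Let $\mf Q$ be a split prime of $\oo\otimes\oo_L$ of degree one and large norm with $[\mf Q]=-s$ in $G_L$. Let $\mf P$ and $\mf p$ be the primes of $\oo$ and $\oo_K$ below it, so that $[\mf P]=-ds$. Lemma~\ref{L:bin} gives infinitely many values $Q(x)\notin Q(\oo_K)$ with $x\in\mf p\Lambda_s$. All these $x$ lie in $\mf Q\bar{\mf Q}^{-1}(\Lambda_s)_L$, which is isometric to $\Lambda_L$.
\end{proof}

Two points are not settled by the results above.
\begin{quess}\
\begin{enumerate}[(1)]
\item For $a\notin Q(\oo_K)$ as in Theorem~\ref{T:B}, is $\log M_d(a)\gg d^2$ for all large odd $d$?
\item What happens in Theorem~\ref{T:C} when $a=|D|$?
\end{enumerate}
\end{quess}

\end{document}
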